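# Landau–Zener Tunneling in Annealed Crystals of Molecular Magnets. Effect of the Dipolar Fields.

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Does a molecule inside a crystal pass through an avoided level crossing as it would if it were alone? Tunnel splittings as small as those of Fe₈ are measured by sweeping the field and counting the reversed molecules [2], so the answer decides how such measurements should be read.

Tupitsyn and Barbara [1] concluded that ground-state relaxation is controlled by the hyperfine and dipolar interactions. Nuclear spins open a tunneling window of width $\xi_0$, and dipolar fields carry the molecules in and out of it [3]. For an annealed sample in a swept field, however, they average the fast-sweep Landau–Zener probability over a *static* distribution of dipolar fields (their Eqs. (59)–(60)). The result, which we call $P$, does not depend on $\xi_0$.

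In this article the dipolar fields evolve during the sweep. We treat the full many-body dynamics of the model of [3], with weak or strong static random biases and without factorizing any correlation function. The mean *number of flips* per molecule is exactly $P$. But we prove that, for every fixed $P$, the probability that a molecule *ends up reversed* tends to zero as the window closes. The Landau–Zener formula is therefore not the narrow-window limit of the theory. We also prove that the formula holds in samples of any size when $P\ln(E_D/\xi_0)\ll1$, where $E_D$ is the dipolar energy, and we calculate the first dipolar correction exactly.

## 2. Tunneling in a swept field.

### 2.1. Experimental results and earlier theories.

Wernsdorfer et al. [4] found that Fe₈ follows Landau–Zener scaling for sweeping rates between 1 and 0.001 T/s. At slower sweeps the relaxation falls below this law, which they attributed to hole digging.

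For one molecule with strong dephasing, Kayanuma [5] obtained the reversal probability $(1-e^{-2P})/2$. Vijayaraghavan and Garg [6] studied such incoherent transitions in molecular magnets. Liu et al. [7] pointed out that flips "shuffle" the other molecules across the resonance. In their simulation about half of the spins never flip, while others flip twice. This is the mechanism considered below, although their mean-field equation leaves a finite step at slow sweeps. Garanin and Schilling [8] calculated the second-order interaction correction for coherent fast sweeps. Lenferink, Vijayaraghavan and Garg [9] reproduced the Fe₈ data by Monte Carlo simulation and derived a kinetic equation, which fails at the slowest sweeps. Annealed samples in a constant field were studied by simulations and approximate theories in [10,11].

To our knowledge, none of these works shows that the step disappears with the window, or controls the many-body dynamics uniformly in the sample size.

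### 2.2. Basic model.

The $N$ molecules occupy points at mutual distances at least 1, and $E_D$ is the unit of energy. Molecule $i$ has the polarization $\sigma_i=\pm1$ and the bias

$$\xi_i(t)=h(t)+a_i+\sum_{j\ne i}K(i-j)\sigma_j(t),\qquad K(\mathbf r)=\frac{1-3\cos^2\theta}{r^3}.\tag{1}$$

Here $h$ is the applied bias. The $a_i$ are static biases, due for instance to frozen nuclear polarizations. We assume that they are independent, with probability densities bounded by $\rho$. Their spread may be arbitrarily small, but it is kept fixed as $\xi_0\to0$. Molecule $i$ flips at the rate

$$\Gamma(\xi_i)=A\,w(\xi_i),\qquad w(\xi)=\frac{e^{-|\xi|/\xi_0}}{2\xi_0},\tag{2}$$

which is Eq. (50) of [1]. The constant $A$ is proportional to the squared tunnel splitting. For a linear sweep $h=vt$, the fast-sweep Landau–Zener probability is $P=A/v$.

The sample is fully annealed: at the start all configurations are equally probable, independently of the $a_i$. Averages $\langle\cdot\rangle$ include the $a_i$. We denote by $n$ the probability that a molecule ends reversed, and by $F$ its mean number of flips. Both are averaged over the molecules.

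Since $\xi_i$ does not depend on $\sigma_i$, the generator

$$L_tg=\sum_j\Gamma(\xi_j)\nabla_jg,\qquad \nabla_jg(\sigma)=g(\sigma^j)-g(\sigma),$$

is symmetric. Here $\sigma^j$ is $\sigma$ with spin $j$ reversed. This has three consequences.

1) At every time, $\sigma(t)$ is uniformly distributed and independent of the $a_i$.

2) The time-reversed process is the same model with the reversed field protocol.

3) Integration over $a_i$ bounds the mean flip rate of each molecule by $\lambda=\rho A$. For a complete sweep, from $h=-\infty$ to $+\infty$, integration over $h$ gives $F=P$ exactly.

### 2.3. Main results.

For a run of finite duration we take this duration as the unit of time. Below, $c$ and $C$ are positive constants that depend only on the number $G\ge1$ in each statement.

**Theorem 1 (narrow window).** *Let $|h(t)-h(s)|\le v|t-s|$ on $[0,1]$. Let $\Omega$ be the set of points within distance $\xi_0^{-1/6}$ of a molecule. Suppose that $\rho$, $A$, $v$ and $|\Omega|/N$ are at most $G$. Then, for $\xi_0\le c$,*

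$$n\le C\,[\ln\ln(1/\xi_0)]^{-1/8}.\tag{3}$$

The condition on $\Omega$ holds for a box or an ellipsoid cut from any three-dimensional lattice, once its dimensions exceed $\xi_0^{-1/6}$. Repeated sweeps are included.

**Corollary.** *For such samples, with $\langle a_i^2\rangle$ uniformly bounded, a complete sweep with any $P>0$ gives*

$$F=P,\qquad \lim_{\xi_0\to0}\ \limsup_{N\to\infty}\,n=0.\tag{4}$$

Indeed, $\xi_i-h$ has a bounded second moment, so the mean number of flips at $|h|>H$ is $O(P/H^2)$. We apply Theorem 1 to the part $|h|\le H$ of the sweep and then let $H\to\infty$.

**Theorem 2 (fast sweep).** *For a linear sweep on $[0,1]$, with $\rho$, $v$ and $1/v$ at most $G$ and with $\xi_0\le1/2$,*

$$0\le F-n\le CP^2\ln(1/\xi_0)\tag{5}$$

*for every sample.*

**Theorem 3 (first dipolar correction).** *Let $\Theta(\xi)=\int_{-\infty}^\xi w$. After a complete sweep of a finite sample, molecule $i$ is reversed with probability*

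$$P-P^2+\left(\tfrac23-\Xi_i\right)P^3+O(P^4),\qquad \Xi_i=\sum_{j\ne i}\int dh\,\big\langle w(\xi_j)\,[\nabla_j\Theta(\xi_i)]^2\big\rangle.\tag{6}$$

*For an infinite Bravais lattice with cell volume $\Omega_0$ and identically distributed $a_i$,*

$$\Xi_i=(1+o(1))\,\frac{32\pi}{9\sqrt3\,\Omega_0}\,\ln\frac1{\xi_0}\int f(\xi)^2d\xi\qquad(\xi_0\to0),\tag{7}$$

*where $f$ is the density of $\xi_i-h$.*

The remainder in Eq. (6) is not claimed to be uniform in $N$ or $\xi_0$.

The origin of these results is simple. During a time $T$, a number of order one of flips occurs within the distance $T^{-1/3}$ of a given molecule. Each shifts its bias by an amount of order $T$, as does the sweep itself. Every time scale thus offers a comparable chance to jump over the resonance or to be thrown back through it.

If the flips were independent, the bias would be a Cauchy process with drift [12], and such a process does not hit points [13]. But the flips are caused by the very resonances in question and are not independent. We shall use a geometrical argument instead.

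## 3. Environment of a tunneling molecule.

### 3.1. Frozen molecule.

The *frozen process* for molecule $y$ is the same dynamics with the flip rate of $y$ set to zero. It does not involve $a_y$. Started from the uniform distribution, it remains uniform and time-reversible in the sense above, and the other molecules flip at mean rates at most $\lambda$.

For a time interval $I$ and a radius $D>0$ we define:

- $Z_1(I)$, the number of flips during $I$ of molecules $j\ne y$ with $|j-y|\le D$;
- $Z_2(I)$, the sum of $|j-y|^{-4}$ over the flips during $I$ with $|j-y|>D$;
- $Z_3(I)$, the oscillation (maximum minus minimum) on $I$ of $g=\sum_{|j-y|>D}K(y-j)\sigma_j$.

In the frozen process, for $|I|\le T$,

$$\langle Z_1\rangle\le C\lambda TD^3,\qquad \langle Z_2\rangle\le C\lambda T/D,\qquad \langle Z_3^2\rangle\le C\lambda T/D^3.\tag{8}$$

The first two bounds are sums over sites. For the third we use the decomposition of Lyons and Zheng [14]. Take $I=[0,T]$ and fix the $a_i$. The forward and reversed processes give

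$$g_t-g_0=\mathcal M_t+\int_0^tL_sg\,ds,\qquad g_0-g_t=\mathcal M^*_T-\mathcal M^*_{T-t}+\int_0^tL_sg\,ds,$$

where $\mathcal M$ and $\mathcal M^*$ are martingales for the two directions of time. The integrals cancel on subtraction. Averaged over the $a_i$, each martingale has mean square at most $4\lambda T\sum_{|j-y|>D}K(y-j)^2$. Doob's inequality then gives the third bound.

### 3.2. Environment at the moment of a flip.

We need the same bounds on the condition that $y$ flips. Let $\varphi_t(\sigma)\ge0$ not depend on $a_y$. Since $\sigma(t)$ is independent of $a_y$, we may integrate the flip rate over $a_y$, as in Wegner's estimate [15]:

$$\Big\langle\sum_{t:\ y\text{ flips}}\varphi_t(\sigma(t+))\Big\rangle=\int dt\,\big\langle\Gamma(\xi_y)\,\varphi_t(\sigma^y)\big\rangle\le\lambda\int dt\,\langle\varphi_t\rangle.\tag{9}$$

We call the closed intervals $[mT,(m+1)T]\subset[0,1]$ *windows of length* $T$. Here $T$ is always a nonpositive power of 2.

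**Lemma 1.** *Let $Z(I)\ge0$ depend only on the trajectories of the molecules $j\ne y$ during $I$. Suppose that it increases with $I$, is subadditive when $I$ is cut, and is invariant under time reversal. Suppose that its frozen mean is at most $\bar Z$ for $|I|\le T$, for both directions of the protocol. Then*

$$\sum_W\big\langle Z(W);\ y\text{ flips in }W\big\rangle\le2\lambda\bar Z,\tag{10}$$

*where the sum runs over the windows of length $T$.*

*Proof.* The flips of $y$ cut $W$ into segments, and on each segment the other molecules follow the frozen dynamics. Let $\varphi_t(\sigma)$ be the frozen mean of $Z$ from time $t$ to the end of its window, starting from $\sigma$. By Eq. (9), the segments that begin with a flip contribute at most $\lambda\bar Z$ in total. The first segment of $W$ begins with a flip in the reversed process, so the first segments also contribute at most $\lambda\bar Z$. ∎

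## 4. Fast sweeps.

### 4.1. Range of validity of the Landau–Zener formula.

We prove Theorem 2. Counting flips shows that $F-n$ lies between zero and twice the mean number of flips that are followed by another flip of the same molecule.

Let $y$ flip at time $t$ with bias $\xi$, and continue with the frozen process. Call the continuation *regular* if, for every power of two $T\in[\xi_0,1]$, the dipolar field at $y$ changes by at most $vT/4$ during the next time $T$ (or until the run ends). By Eq. (8) with $D=T^{-1/3}$, each of these conditions fails with probability at most $C\lambda$. By Eq. (9), the mean number of flips with an irregular continuation is at most $C\lambda^2\ln(1/\xi_0)$.

In a regular continuation,

$$|\xi_y(t+s)|\ge vs/2-|\xi|-v\xi_0/2.$$

The probability of another flip is then at most

$$\int\Gamma(\xi_y(t+s))\,ds\le P\,(|\xi|/\xi_0+C).$$

We multiply by $\Gamma(\xi)$ and integrate over $a_y$ and $t$, which gives at most $C\lambda P$. Since $\lambda\le CP$, Eq. (5) follows. ∎

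### 4.2. Third order.

We prove Theorem 3. For finite $N$, the correlation between the initial and final $\sigma_i$ is the convergent series

$$\sum_{m\ge0}\int_{t_1<\dots<t_m}\langle\sigma_iL_{t_1}\cdots L_{t_m}\sigma_i\rangle.$$

Write $\Gamma_i(t)=\Gamma(\xi_i)$ at fixed $\sigma$. Then $L_t\sigma_i=-2\Gamma_i(t)\sigma_i$ and $\int\Gamma_i\,dt=P$. The terms $m=0,1,2$ are therefore $1$, $-2P$ and $2P^2$. By the symmetry of $L_t$, the integrand for $m=3$ is

$$-8\langle\Gamma_i(t_1)\Gamma_i(t_2)\Gamma_i(t_3)\rangle-2\sum_{j\ne i}\langle\Gamma_j(t_2)\,\nabla_j\Gamma_i(t_1)\,\nabla_j\Gamma_i(t_3)\rangle.$$

The first part integrates to $-4P^3/3$. In the second, the integrals over $t_1$ and $t_3$ give $P\nabla_j\Theta(\xi_i)$ and $-P\nabla_j\Theta(\xi_i)$, both taken at $t_2$. This part thus equals $2P^3\Xi_i$. The reversal probability is half of one minus the correlation, which gives Eq. (6).

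To obtain Eq. (7), use $s=\xi_j$ as the integration variable in place of $h$. Let $f_j$ be the density of $\xi_i-\xi_j$ given $\sigma_j$, and write $K=K(i-j)$. The $j$-th term of $\Xi_i$ is the average over $\sigma_j$ of

$$\int ds\,w(s)\int dx\,f_j(x-s)\,[\Theta(x-2K\sigma_j)-\Theta(x)]^2.$$

The Fourier transform of $f_j$ is dominated by the squared modulus of the characteristic function of $a_i$. This is integrable, because the density of $a_i$ is bounded. As $|i-j|\to\infty$, the two dipolar fields become independent, since each can be truncated at radius $|i-j|/2$ with a vanishing mean-square error. Hence $f_j$ converges uniformly to a continuous function whose value at zero is $\int f^2$. For large $|i-j|$ and small $\xi_0$, we may replace $f_j$ by this value with a vanishing relative error.

If $u$ and $u'$ are independent with density $w$, then

$$\int dx\,[\Theta(x-2K\sigma_j)-\Theta(x)]^2=\big\langle(2|K|-|u-u'|)_+\big\rangle.$$

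This lies between $2|K|-2\xi_0$ and $\min(2|K|,\,2K^2/\xi_0)$. Its sum over $j$ therefore equals $\sum_{|i-j|\le\xi_0^{-1/3}}2|K|+O(1)$. The integral of $|1-3\cos^2\theta|$ over the unit sphere is $16\pi/(3\sqrt3)$, and Eq. (7) follows. ∎

## 5. Narrow tunneling window.

### 5.1. Biases visited during the sweep.

We now prove Theorem 1. A molecule can flip only if its static bias is nearly cancelled by one of the values that the other fields take. We shall show that a finite $n$ forces these sets of values to overlap on every time scale, so that their length is eventually used up. Following the loss of length from scale to scale is an idea from the study of projections of fractal sets [16–18].

Choose $\delta=2^{-l}$ with $\sqrt{\xi_0}\le\delta<2\sqrt{\xi_0}$. Let $k_*$ be the largest integer with $25^{k_*}\le l$, so that $k_*\ge c\ln\ln(1/\xi_0)$. Introduce the times

$$\tau_k=2^{5^{k+k_*}}\delta\le1,\qquad k=0,\dots,k_*.\tag{11}$$

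They satisfy $\tau_{k+1}/\delta=(\tau_k/\delta)^5$.

It suffices to show that $n<k_*^{-1/8}$ when $k_*$ is large. **We assume that $n\ge k_*^{-1/8}$** and put

$$\varepsilon=c_0n^{1/3},\quad M=C_0n^{-3/2},\quad q=\frac n{20G},\quad b=3M\delta,\quad b_k=\Big(2-\frac k{k_*}\Big)b,\quad \eta=\frac\delta{k_*}.\tag{12}$$

The constants $c_0$ and $C_0\ge G$ are fixed below. The numbers $M$ and $1/q$ grow at most as powers of $k_*$, whereas $1/\delta$ and $\tau_k/\delta$ exceed every such power.

At any point $x$ of space other than a site, define

$$X_t(x)=h(t)+\sum_jK(x-j)\sigma_j(t),\qquad V_k(x,I)=\bigcup_{t\in I\cap\delta\mathbb Z}[X_t(x)-b_k,\ X_t(x)+b_k].$$

Our basic quantity is

$$m_k=\frac1N\Big\langle\int_\Omega dx\sum_I|V_k(x,I)|\Big\rangle,\tag{13}$$

where $I$ runs over the windows of length $\tau_k$. Counting intervals gives $|V_k(x,I)|\le24M|I|$, so that

$$m_0\le24MG.\tag{14}$$

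Fix $k<k_*$, and write $\tau=\tau_k$ and $T=\tau_{k+1}$. For a window $W$ of length $T$, with subwindows $I$ of length $\tau$, the loss of length

$$\Lambda(x,W)=\sum_{I\subset W}|V_k(x,I)|-|V_{k+1}(x,W)|$$

is nonnegative. Moreover,

$$m_k-m_{k+1}=\frac1N\Big\langle\sum_W\int_\Omega\Lambda(x,W)\,dx\Big\rangle.\tag{15}$$

### 5.2. Selection of the flips.

Put $\ell=T^{-1/3}$ and $D=\varepsilon\ell$. Call the pair $(y,W)$ *quiet* if

$$Z_1(W)=0,\qquad \ell Z_2(W)\le MT,\qquad Z_3(W)\le MT.\tag{16}$$

By Eqs. (8) and (10) and Markov's inequality, the mean number of non-quiet windows in which $y$ flips is at most $C(\varepsilon^3+\varepsilon^{-3/2}/M)$. We choose $c_0$ small and then $C_0$ large, so that this is at most $n/20$. The estimate does not depend on $T$. It therefore also holds for windows of length $\delta$, with $\ell=\delta^{-1/3}$.

Next, call a subwindow $I$ *rigid* for $y$ if $\ell\sum|j-y|^{-4}\le\eta$, where the sum runs over the flips of molecules $j\ne y$ in $I$. The number of non-rigid subwindows of $W$ is at most

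$$Z_4(W)=\sum_{\text{flips of }j\ne y\text{ in }W}\min\Big(1,\frac{\ell}{\eta|j-y|^4}\Big).$$

Splitting this sum at the radius $(\ell/\eta)^{1/4}$ shows that its frozen mean is at most $C(T/\eta)^{3/4}$. By Lemma 1, the mean number of windows in which $y$ flips and the condition

$$Z_4(W)\le k_*(T/\eta)^{3/4}\tag{17}$$

fails is at most $C/k_*$.

Finally, let $Y_t=\xi_y(t)-a_y$ and

$$S(I)=\bigcup_{t\in I\cap\delta\mathbb Z}[Y_t-b,\ Y_t+b],\qquad |S(I)|\le12M\tau.$$

Let $Q_-$ be the sum of $|S(I)|$ over the subwindows that precede the first flip of $y$ in $W$. Let $Q_+$ be the same sum over those that follow its last flip in $W$. We want

$$Q_-\ge qT,\qquad Q_+\ge qT.\tag{18}$$

The mean number of flips of $y$ with $|\xi_y|>\delta$ is at most $\lambda e^{-\delta/\xi_0}\le\lambda\delta$. Suppose that the first flip in $W$ has $|\xi_y|\le\delta$ and lies in a quiet window of length $\delta$. At the preceding point of $\delta\mathbb Z$ we then have $|\xi_y|\le(1+M+v)\delta\le b$. Hence $-a_y\in S(I)$ for the subwindow $I$ containing the flip.

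Up to this flip, the process coincides with the process frozen from the beginning of $W$, which is independent of $a_y$. In the frozen process, take the union of all those $S(I)$ whose predecessors in $W$ have total length less than $qT$. This union has length at most $qT+12M\tau$. If $Q_-<qT$, it contains $-a_y$, and this has probability at most $\rho(qT+12M\tau)$.

Summing over $W$, the mean number of windows in which $y$ flips and $Q_-<qT$ is at most

$$n/20+\lambda\delta+\rho\,(q+12M\tau/T).$$

Time reversal gives the same bound for $Q_+$.

Call $(y,W)$ *good* if $y$ flips an odd number of times in $W$ and Eqs. (16)–(18) hold. A molecule that ends reversed has at least one window with an odd number of flips. The exceptions counted above total at most $n/4+C/k_*+2\lambda\delta+24\rho M\tau/T$, which is below $n/2$ for large $k_*$. We conclude that

$$\langle\text{number of good pairs}\rangle\ge nN/2.\tag{19}$$

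### 5.3. Overlap of moving sets.

We need to know that two families of sets which slide past each other must overlap. The following lemma adapts the density argument in Besicovitch's projection theorem [16].

**Lemma 2.** *Let $\{S_\alpha\}$ and $\{S_\beta\}$ be finite families of measurable subsets of the line, with total lengths $q_-$ and $q_+$. Translate them by smooth functions $o_\alpha(u)$ and $o_\beta(u)$ of a parameter $u$ in an interval $J$. Let $\nu_-^u$ and $\nu_+^u$ be the sums of the indicator functions of the translated sets in each family. Suppose that, for all $z\in S_\alpha$ and $z'\in S_\beta$, the function*

$$\psi(u)=z'+o_\beta(u)-z-o_\alpha(u)$$

*has a zero in $J$ and satisfies $\kappa\le|\psi'|\le2\kappa$. If $q_-\le\kappa|J|$, then*

$$\int_J\mathcal L(u)\,du\ge\frac{q_-q_+}{96\kappa},\qquad \mathcal L(u)=\int(\nu_-^u+\nu_+^u-1)_+.\tag{20}$$

The quantity $\mathcal L$ is the total length of the sets minus the length of their union.

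*Proof.* Let $H^u$ be the union of the intervals on which $(\nu_-^u-1)_+$ has average greater than 1. Any finite family of intervals has a subfamily with the same union that covers no point more than twice. Hence $|H^u|\le2\mathcal L(u)$.

Put $B^u=\{\nu_-^u\ge1\}\cup H^u$. Where $\nu_-^u\ge1$ we have $\nu_+^u\le(\nu_-^u+\nu_+^u-1)_+$. Elsewhere we use $\nu_+^u\le1+(\nu_+^u-1)_+$. Therefore

$$\int_{B^u}\nu_+^u\le\mathcal L(u)+|H^u|\le3\mathcal L(u).\tag{21}$$

Fix $\beta$ and $z'\in S_\beta$. Let $\zeta(u)=z'+o_\beta(u)$ and $g(u)=\nu_-^u(\zeta(u))$. The map $\zeta-o_\alpha$ is monotone, its image contains $S_\alpha$, and its speed lies between $\kappa$ and $2\kappa$. So

$$\frac{q_-}{2\kappa}\le\int_Jg\le\frac{q_-}{\kappa}\le|J|.$$

Bisect $J$ repeatedly, and stop at an interval as soon as the average of $g$ on it exceeds 8 (the Calderón–Zygmund decomposition). This gives disjoint intervals $J'$ on which the average lies in $(8,16]$. Outside them, $g\le8$ almost everywhere. As $g$ takes integer values, the set $\{g\ge1\}\cup\bigcup J'$ has length at least $q_-/(32\kappa)$.

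We claim that $\zeta(u)\in B^u$ on this set. If $g(u)\ge1$, this is clear. Suppose that $u\in J'$. The points of $S_\alpha$ met by $\zeta-o_\alpha$ during $J'$ lie within $2\kappa|J'|$ of $\zeta(u)-o_\alpha(u)$. Their length, summed over $\alpha$, is at least $\kappa\int_{J'}g>8\kappa|J'|$. Thus $\nu_-^u$ has average greater than 2 on the interval of length $4\kappa|J'|$ centered at $\zeta(u)$, and so $\zeta(u)\in H^u$.

Integrating over $z'$ and summing over $\beta$, we get

$$\int_Jdu\int_{B^u}\nu_+^u\ge\frac{q_-q_+}{32\kappa}.$$

Together with Eq. (21), this proves Eq. (20). ∎

### 5.4. Loss of length near a reversed molecule.

Let $(y,W)$ be good, and let $t_W$ be the beginning of $W$. We consider points $x$ with $d\le|x-y|\le2d$, where

$$d=c_1\ell M^{-1/3}.$$

The constant $c_1$ is chosen small enough for each of the inequalities below. In particular $2d\le D/2$, by Eq. (12). Write

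$$X_t(x)-X_{t_W}(x)=U_t(x)+K(x-y)\,[\sigma_y(t)-\sigma_y(t_W)].$$

Apart from the applied field, $U_t$ contains only flips at distances greater than $D$ from $y$. For these, $|\nabla K(x-j)|\le C|j-y|^{-4}$. So Eq. (16) gives, for $s,t\in W$ and $|x-y|\le2d$,

$$|U_t(y)-U_s(y)|\le2MT,\qquad |\nabla(U_t-U_s)(x)|\le CMT/\ell.\tag{22}$$

Take a rigid subwindow $I$, beginning at $t_I$, that precedes the first flip of $y$ or follows the last one. Put $b'=(b_k+b_{k+1})/2$ and

$$S'_I=\bigcup_{t\in I\cap\delta\mathbb Z}\big[U_t(y)-U_{t_I}(y)-b',\ U_t(y)-U_{t_I}(y)+b'\big].$$

This set does not depend on $x$. By rigidity, replacing $y$ by $x$ moves each center by at most $C(d/\ell)\eta\le\eta\le(b_k-b_{k+1})/2$. Hence

$$V_{k+1}(x,I)\subset X_{t_I}(x)+S'_I\subset V_k(x,I).\tag{23}$$

We apply Lemma 2 to these sets, with the earlier subwindows as the first family and the later ones as the second. The translations are $X_{t_I}(x)-X_{t_W}(x)$. Eq. (23) and subadditivity of length give $\Lambda(x,W)\ge\mathcal L$.

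We have $|S'_I|\ge|S(I)|$. By Eqs. (11) and (17), the non-rigid subwindows contribute to $Q_\pm$ at most

$$12M\tau k_*(T/\eta)^{3/4}=12Mk_*^{7/4}(\tau/\delta)^{-1/4}\,T\le qT/2$$

for large $k_*$. With Eq. (18), this gives

$$qT/2\le q_\pm\le24MT.$$

Now use polar coordinates $(R,\theta,\phi)$ for $x-y$. Fix $R\in[d,2d]$ and $\phi$, and let $u=\cos\theta$ run over $J=[\tfrac12,\tfrac23]$. This arc crosses the cone on which $K$ vanishes. Since $y$ has flipped an odd number of times,

$$\psi(u)=\pm\frac{2(1-3u^2)}{R^3}+(U_{t_\beta}-U_{t_\alpha})(x)+z'-z,\tag{24}$$

where $t_\alpha$ and $t_\beta$ are the beginnings of the two subwindows.

Up to its sign, the first term decreases from $1/(2R^3)$ to $-2/(3R^3)$. The modulus of its slope lies between $6R^{-3}$ and $8R^{-3}$.

By Eq. (22), $|z|$ and $|z'|$ are at most $8MT$. The second term of Eq. (24) is at most $3MT$ in modulus, and its slope is at most $CMTR/\ell\le R^{-3}$. For small $c_1$ we also have $R^{-3}\ge40MT$.

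Thus $\psi$ changes sign on $J$, and the hypotheses of Lemma 2 hold with $\kappa=5R^{-3}$. We obtain

$$\int_J\Lambda(x,W)\,du\ge cR^3q^2T^2.$$

Integration with the weight $R^2\,dR\,d\phi$ yields

$$\int_{|x-y|\le2d}\Lambda(x,W)\,dx\ge c\,d^6q^2T^2\ge c\,q^2/M^2.\tag{25}$$

The time scale has dropped out, because $\ell^6T^2=1$. This is where the $1/r^3$ law in three dimensions is decisive.

For a given $W$, two good molecules are more than $D$ apart, since $Z_1=0$. The balls in Eq. (25) are therefore disjoint. They lie in $\Omega$, because $2d\le\ell\le\xi_0^{-1/6}$. Eqs. (15), (19) and (25) now give

$$m_k-m_{k+1}\ge c\,nq^2/M^2\ge c\,n^6.$$

Summing over $k$ and using Eq. (14), we find $k_*n^{15/2}\le C$. Our assumption $n\ge k_*^{-1/8}$ then implies $k_*^{1/16}\le C$, which is false for large $k_*$. This proves Theorem 1. ∎

### 5.5. Concluding remarks.

The limit $\xi_0\to0$ need not take us outside the incoherent regime of Eq. (2). In a complete sweep only the ratio $A/v$ matters, so the splitting and the sweeping rate can be reduced together with $\xi_0$.

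For an order of magnitude, take a simple cubic lattice with weak static disorder. A Gaussian approximation to $f$, with variance $\sum K^2\approx13.4$, turns Eq. (7) into $\Xi\approx0.5\ln(E_D/\xi_0)$. For $E_D/\xi_0=50$ this leading term is about 2, three times the single-molecule coefficient $2/3$. The correction is negligible for $P\sim10^{-2}$ and becomes appreciable for $P$ of a few tenths. Its sign agrees with the deviations observed in [4], but those samples were initially saturated, so the comparison is only qualitative.

Our theorems concern the reversal probability in a fully annealed sample, and they use the static biases $a_i$. They do not give the magnetization step of a polarized sample. The rate in Eq. (3) is probably far from optimal. Iterating the logarithmic term of Eq. (6) suggests $n\sim[\ln(E_D/\xi_0)]^{-1/2}$, which we have not proved.

To summarize, for an annealed crystal: 1) the Landau–Zener average of [1] gives the exact number of flips at every sweeping rate; 2) it gives the reversal probability when $P\ln(E_D/\xi_0)$ is small; 3) the first dipolar correction is negative, of third order in $P$, and logarithmic in $E_D/\xi_0$; 4) at any fixed $P$ the reversal probability vanishes as $\xi_0/E_D\to0$. The width of the nuclear window therefore remains relevant in a swept field.
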